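\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainresult}{Main Result}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\rb}{\bar\rho}
\newcommand{\ep}{\epsilon}
\newcommand{\pp}{\mathfrak p}
\newcommand{\kk}{\mathsf k}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Law}{\operatorname{Law}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The Dean--Kawasaki equation in total variation]{Density fluctuations via the Dean--Kawasaki equation: total variation estimates and arbitrary initial data}
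\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the density fluctuations of $N$ weakly interacting diffusions with those of a finite difference Dean--Kawasaki equation of order $p+1$ and mesh size $h$. If the initial density is bounded below, we show that the finite-dimensional laws differ by $O(h^{p+1})$ in total variation once $Nh^d\ge C|\log h|$. No stopping time is needed, and the logarithmic threshold is sharp up to the constant. Without the lower bound on the density the estimate is false. We show that it is recovered when the noise amplitude $\sqrt{\rho^+}$ is replaced by the complex square root $\sqrt\rho$. The resulting equation determines the law of the particle fluctuations up to $O(h^{p+1})$ in total variation, for every initial configuration and whenever $Nh^d\ge1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Dean--Kawasaki equation \cite{Dean,Kawasaki}
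\begin{equation}\label{DK}
\partial_t\rho=\sigma\Delta\rho+\nabla\cdot(\rho\,\nabla V*\rho)+N^{-1/2}\nabla\cdot\big(\sqrt{2\sigma\rho}\,\dot W\big)
\end{equation}
is the standard continuum model for the empirical measure $\mu$ of $N$ Brownian particles interacting through a potential $V$. Its only martingale solutions are the empirical measures themselves \cite{KLR}. It therefore becomes a coarse-grained model only after regularisation, and one asks how accurate the regularised equation is.

Cornalba, Fischer, Ingmanns and Raithel \cite{CFIR} studied the finite difference scheme of order $p+1$ with noise amplitude $\sqrt{\rho_h^+}$. They tested the fluctuation fields $N^{1/2}(\mu-\rb)$ and $N^{1/2}(\rho_h-\rb_h)$ around the mean-field limits against finitely many functions, and bounded the distance between the resulting laws by
\begin{equation}\label{old}
CN^{2\varepsilon+\kappa}\big(h^{p+1}+\exp(-cN^{\varepsilon/2})+N^{-j(1/2-2\varepsilon)}\big).
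\end{equation}
The distance is dual to $C^{2j+1}$, so it weakens as the accuracy improves. The scheme is stopped at a random time, and $N^{1-\delta_0}h^d\ge1$ is required. The density must also be bounded away from zero. The present paper addresses each of these restrictions.

\begin{mainresult}[Informal version of Theorems \ref{T1}--\ref{T3}]
\leavevmode
\begin{enumerate}
\item For initial densities bounded below and $Nh^d\ge C|\log h|$, the unstopped scheme of \cite{CFIR} reproduces the law of the fluctuations up to $Ch^{p+1}$ in total variation.
\item This fails if either hypothesis is dropped.
\item With the complex amplitude $\sqrt{\rho_h}$, an explicit expectation over the scheme reproduces the law up to $Ch^{p+1}$ in total variation. This holds for all $Nh^d\ge1$, uniformly over all initial configurations.
\end{enumerate}
\end{mainresult}

Part (3) allows vacuum, point masses and isolated particles. Its range is the whole regime in which the grid has fewer points than there are particles, up to a constant factor. Taking $h\approx N^{-1/d}$ gives the error $N^{-(p+1)/d}$, with $p$ arbitrary.

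\subsection{Related literature}

\subsubsection{Weak error estimates}
Estimates of arbitrary order were first obtained by Cornalba and Fischer \cite{CF} for independent particles, and were extended to interacting particles in \cite{CFIR}. Discontinuous Galerkin and active matter versions appear in \cite{ACS,CWZ}. These works use smooth functionals and densities bounded below. The positivity preserving regularisations of Djurdjevac, Kremp and Perkowski \cite{DKP} and of Djurdjevac, Ji and Perkowski \cite{DJP} allow vacuum. Their error, for smooth functionals of the unscaled empirical measure, is $O(N^{-1-2/(d+2)}\log N)$.

The closest recent work is that of Damnjanovi\'c, Djurdjevac and Perkowski \cite{DDP}, on a spectral regularisation for independent particles. For densities bounded below they obtain a superpolynomial rate for Laplace transforms, uniformly in time. For vanishing densities they prove polynomial upper and lower bounds, so that superpolynomial convergence fails for their equation. They also point to the importance of low densities in the interacting case. We know of no earlier total variation estimate for a regularisation of \eqref{DK}, and of no estimate of arbitrary order that allows vacuum.

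\subsubsection{Origin of the methods}
The recursion over moments with backward evolving test functions is due to \cite{CF,CFIR}, and the Fourier splitting of the interaction to \cite{CFIR}. Complex transforms with Cauchy's formula, the $L^2$ control of the stochastic convolution, and lower bounds through the variance are used in \cite{DDP}. Imaginary noise goes back to the Poisson representation of Gardiner and Chaturvedi \cite{GC}. Schnoerr, Sanguinetti and Grima \cite{SSG} proposed continuing square root noise into the complex plane for the chemical Langevin equation, and Theorem \ref{T2} carries that idea over to \eqref{DK}. Appendix \ref{AppSmooth} adapts the one-step Gaussian approximation of Fournier and Printems \cite{FP} and Debussche and Romito \cite{DR} to several observation times.

\section{Main Results}

The particle system, the real and complex schemes and the assumptions are specified in Section \ref{SecSetting}. We allow $n_S$ species and put $E=\T^d\times\{1,\dots,n_S\}$. The fluctuation fields are
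\[
\eta=\ep^{-1}(\mu-\rb),\qquad \eta_h=\ep^{-1}(\rho_h-\rb_h),\qquad \ep=N^{-1/2}.
\]
Fix times $0\le T_1\le\dots\le T_m\le T$ and functions $\varphi_k\in C^\infty(E;\R^{K_k})$. Put $K=\sum_kK_k$ and
\[
\zeta=\big(\la\eta(T_k),\varphi_k\ra\big)_{k\le m},\qquad \zeta_h=\big(\la\eta_h(T_k),\varphi_k\ra\big)_{k\le m}.
\]
If the scheme explodes by time $T$, we set $\zeta_h=0$. The observables are called \emph{non-degenerate} if $0<T_1<\dots<T_m$ and, for each $k$, the components of $\varphi_k$ have linearly independent gradients. As in \cite{CFIR}, $d_{-j}$ is the distance dual to the unit ball of $C^j_b(\R^K)$.

Constants may depend on $d,p,n_S,T$, the coefficients, the stencils, the $\varphi_k$, and the number $M_0$ in Assumptions A2 and A3. They depend on the times $T_k$ only where non-degeneracy is assumed. They never depend on $N$ or $h$. Throughout, $h$ is sufficiently small.

\begin{theorem}[The real scheme]\label{T1}
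Let A1--A3 hold and let $\rho_h$ solve the real scheme. There are $C_0,C$ and $j$ such that the following holds for $Nh^d\ge C_0|\log h|$.
\begin{enumerate}
\item[(i)] For non-degenerate observables, $\|\Law(\zeta_h)-\Law(\zeta)\|_{\TV}\le Ch^{p+1}$.
\item[(ii)] For arbitrary observables, $d_{-j}[\zeta_h,\zeta]\le Ch^{p+1}$.
\end{enumerate}
\end{theorem}

For the complex scheme, $\zeta_h$ takes values in $\C^K$, and we read off a density on $\R^K$ through an entire kernel. Fix an even $\vartheta\in C_c^\infty(\R^K)$ which equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Set
\[
\kk_R(z)=(2\pi)^{-K}\int_{\R^K}\vartheta(\xi/R)e^{-\ii\xi\cdot z}\,d\xi,\qquad z\in\C^K.
\]
Given $B\geq1$, let $R=B|\log h|^{1/2}$. Let $\Omega_h$ be the event that the scheme does not explode by time $T$ and that $|\zeta_h|\le BR$.

\begin{theorem}[The complex scheme]\label{T2}
Let A1 and A2 hold, let $Nh^d\ge1$, and let $\rho_h$ solve the complex scheme. For every sufficiently large fixed $B$ the following holds, with constants that may depend on $B$.
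\begin{enumerate}
\item[(i)] For non-degenerate observables, the function $P_h(z)=\Re\E\big[1_{\Omega_h}\kk_R(z-\zeta_h)\big]$, $z\in\R^K$, satisfies
\[
\|P_h(z)\,dz-\Law(\zeta)\|_{\TV}\le Ch^{p+1}.
\]
\item[(ii)] For arbitrary observables and every multi-index $\alpha$, we have $|\E[1_{\Omega_h}\zeta_h^\alpha]-\E\zeta^\alpha|\le C_\alpha h^{p+1}$.
\end{enumerate}
\end{theorem}

Every deterministic initial configuration is admissible in Theorem \ref{T2}, with the same constants (Remark \ref{RemData}). The next result shows that the two additional hypotheses of Theorem \ref{T1} are needed, and that no other real amplitude gives arbitrary order.

\begin{theorem}[Lower bounds]\label{T3}
Consider one species with $\sigma=1$ and no interaction. Let A1 hold, let $Nh^d\ge1$, and take the initial data of Remark \ref{RemData}. In (a) and (b) we use the real scheme with $m=1$, $T_1=1$ and $\varphi_1=(\cos x_1,\sin x_1)$.
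\begin{enumerate}
\item[(a)] If the initial positions are independent and uniform, and $C\le Nh^d\le c|\log h|$, then $\|\Law(\zeta_h)-\Law(\zeta)\|_{\TV}\ge e^{-CNh^d}$.
\item[(b)] If all particles start at $0$ and $p\ge2$, then $\|\Law(\zeta_h)-\Law(\zeta)\|_{\TV}\ge c_\gamma h^{2+\gamma}$ for every $\gamma>0$.
\item[(c)] If all particles start at $0$ and $p\ge2$, then for every real, predictable, square integrable amplitude $a$ in \eqref{hDK},
\[
\sup_{t\le1}\max_f\big|\E|\la\eta_h(t),f\ra|^2-\E|\la\eta(t),f\ra|^2\big|\ge ch^6,
\]
where $f$ ranges over $e^{\ii x_1}$, $\cos x_1$ and $(e^{\ii x_1}-1)^3$.
\end{enumerate}
\end{theorem}

\begin{remark}[Scope]
The function $P_h$ is computed from the law of $\zeta_h$ but is not that law. Normalising $P_h^+$ gives a probability density with the same error bound. We do not construct a positivity preserving scheme of high order, and we do not study the Monte Carlo variance of $P_h$. The time horizon is finite. The interaction kernel is smooth and fixed, whereas \cite{CFIR} also allow finite regularity and a logarithmically shrinking interaction radius.
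\end{remark}

\subsection{Structure of the paper}
Section \ref{SecSetting} fixes the setting and Section \ref{SecStrategy} outlines the argument. Section \ref{SecKey} estimates characteristic functions, and Section \ref{SecProofs} deduces Theorems \ref{T1} and \ref{T2}. The a priori bounds are proved in Section \ref{SecApriori}, and Theorem \ref{T3} in Section \ref{SecLower}. The appendices contain heat kernel bounds and a smoothing lemma.

\section{Setting, Notation, and Assumptions}\label{SecSetting}

\subsection{The particle system}
Let $\T^d=(\R/2\pi\Z)^d$. Derivatives act separately on each copy of $\T^d$ in $E$. The pairing $\la\cdot,\cdot\ra$ is bilinear, also for complex arguments. A star denotes the transpose, so that $\nabla^*=-\operatorname{div}$. We write $\|\cdot\|_s$ for the norm of $H^s(E)$. We fix an integer $s_0>d/2+p+3$ and put $\|\cdot\|_*=\|\cdot\|_{-s_0}$.

Let $\sigma>0$ be constant on each copy. Let $b\in C^\infty(E\times E;\R^d)$, and set $u[\nu](x)=\la\nu,b(x,\cdot)\ra$. The systems of \cite{CFIR} correspond to $b((x,\alpha),(y,\beta))=-\nabla V_{\alpha\beta}(x-y)$. Each copy carries $N$ particles, driven by independent Brownian motions:
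\[
dX_i=u[\mu](X_i)\,dt+\sqrt{2\sigma}\,dB_i,\qquad \mu=N^{-1}\sum_i\delta_{X_i}.
\]
The mean-field limit solves $\partial_t\rb=\sigma\Delta\rb+\nabla^*(u[\rb]\rb)$. Its initial value $\rb_0$ is deterministic, may depend on $N$, and is a probability measure on each copy. We will use
\begin{equation}\label{prod}
\|u[\nu]\|_{C^s}\le C_s\|\nu\|_*,\qquad \|u[\nu]\nu'\|_*\le C\|\nu\|_*\|\nu'\|_*.
\end{equation}

\subsection{The two schemes}
Let $E_h\subset E$ be the uniform grid of mesh size $h$. We identify a grid function $f$ with the measure $h^d\sum_xf(x)\delta_x$, and write $|f|_r$ for its discrete $L^r$ norm. The operators
\[
\Delta_hf=h^{-2}\sum_{z\in\Z^d}c_zf(\cdot+hz),\qquad \nabla_hf=h^{-1}\sum_{z\in\Z^d}\beta_zf(\cdot+hz)
\]
have finite real stencils independent of $h$. They act on grid functions and on distributions on $E$. With independent $\R^d$-valued Brownian motions $W(x)$, $x\in E_h$, consider
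\begin{equation}\label{hDK}\tag{h-DK}
d\rho_h=\big[\sigma\Delta_h\rho_h+\nabla_h^*(u[\rho_h]\rho_h)\big]dt+d\mathcal N,\qquad
d\mathcal N=\ep\,\nabla_h^*\big(\sqrt{2\sigma}\,a\,h^{-d/2}dW\big).
\end{equation}
The function $\rb_h$ solves the same equation without noise.

The \emph{real scheme} has $a=\sqrt{\rho_h^+}$ and is the scheme of \cite{CFIR}. The \emph{complex scheme} has $a=\sqrt{\rho_h}$, for any Borel branch of the root. The real covariance matrix of $\sqrt z\,dW$ is
\[
\tfrac12\begin{pmatrix}|z|+\Re z&\Im z\\ \Im z&|z|-\Re z\end{pmatrix},
\]
which is continuous in $z$. Both schemes thus have continuous drift and covariance, and hence have weak solutions up to explosion \cite[Ch.~IV]{IW}. Our results hold for every weak solution.

\subsection{Assumptions}\leavevmode

\smallskip\noindent\textbf{A1} (Stencils). We have $c_z=c_{-z}$. The symbols $\omega(\theta)=-\sum c_ze^{\ii z\cdot\theta}$ and $\hat\beta(\theta)=\sum\beta_ze^{\ii z\cdot\theta}$ satisfy
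\[
\omega=|\theta|^2+O(|\theta|^{p+3}),\qquad \hat\beta=\ii\theta+O(|\theta|^{p+2}),\qquad \omega\ge c|\theta|^2\ \text{ on }[-\pi,\pi]^d.
\]
Central differences of sufficiently high order have these properties.

\smallskip\noindent\textbf{A2} (Initial data). The random $\rho_h(0)$ and the deterministic $\rb_h(0)$ are real and have the same mass on each copy. For some coupling of $\rho_h(0)$ and $\mu(0)$,
\[
|\rho_h(0)|_1\le M_0,\qquad \|\rb_h(0)-\rb_0\|_*\le M_0h^{p+1},\qquad \E e^{\Xi^2/M_0}\le2,
\]
where $\Xi=\|\eta(0)\|_*+h^{-p-1}\|\eta_h(0)-\eta(0)\|_*$.

\smallskip\noindent\textbf{A3} (Positivity, for the real scheme only). We have $\rb_0\ge1/M_0$, $\|\rb_0\|_{C^3}\le M_0$ and $|\rb_h(0)-\rb_0|_\infty\le M_0h$. For $0<r\le1$,
\[
\Pm\big(|\rho_h(0)-\rb_h(0)|_\infty>r\big)\le M_0h^{-d}e^{-r^2Nh^d/M_0}.
\]

\begin{remark}[Admissible data]\label{RemData}
As in \cite[Appendix C]{CFIR}, let $J_h\delta_y$ distribute a unit mass over nearby grid points with Lagrange interpolation weights of degree $p$, invariantly under grid translations. Then $|J_h\delta_y|_1\le C$ and $\|J_h\delta_y-\delta_y\|_*\le Ch^{p+1}$. Let the initial positions be independent with arbitrary laws, and take
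\[
\rb_0=\E\mu(0),\qquad \rho_h(0)=J_h\mu(0),\qquad \rb_h(0)=J_h\rb_0.
\]
Then $\E\Xi\le C$, and moving one particle changes $\Xi$ by at most $C\ep$. The bounded differences inequality gives A2 with an $M_0$ independent of the laws. For a deterministic configuration, $\Xi=0$. If $\rb_0$ is $C^3$ and bounded below, Bernstein's inequality gives A3.
\end{remark}

Since $|\hat\beta|^2\le C\omega$, Young's inequality in Fourier space gives
\begin{equation}\label{diss}
2\Re\big(\sigma\Delta_h\nu+\nabla_h^*F,\nu\big)_*\le C\|F\|_*^2.
\end{equation}
The same bound holds for $\Delta$ and $\nabla^*$. The semigroup $G_t=e^{t\sigma\Delta_h}$ satisfies (Appendix \ref{AppKernel})
\begin{equation}\label{kernel}
|G_t\delta_x|_1\le C,\qquad |\nabla_hG_t\delta_x|_1\le Ct^{-1/2},\qquad \int_0^\infty|\nabla_hG_t\delta_x|_2^2\,dt\le Ch^{-d}.
\end{equation}

\section{Strategy of the proofs: an informal view}\label{SecStrategy}

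The covariation of the particle noise is linear in the density. The scheme shares this property exactly when $a^2=\rho_h$. For the real scheme that identity requires positivity. For the complex scheme it always holds, but It\^o's formula sees it only through holomorphic functionals. We therefore work with exponentials multiplied by polynomials in $\eta$.

Their expectations satisfy a linear hierarchy in which raising the degree costs a small factor. Keeping the Gaussian damping in this hierarchy bounds the difference of characteristic functions by $h^{p+1}$ times a Gaussian, up to a remainder of arbitrarily high order. Only frequencies $|\xi|\lesssim|\log h|^{1/2}$ are then needed for the comparison. At those frequencies the complex exponentials grow at most polynomially in $1/h$, and the remainder absorbs that growth.

Two further steps lead to total variation. The damping, combined with interpolation, controls all frequencies up to any power of $N$ or $1/h$. A crude smoothing estimate handles the frequencies beyond.

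\section{The key step: a damped hierarchy}\label{SecKey}

Until the end of Section \ref{SecApriori}, the real scheme is considered under the hypotheses of Theorem \ref{T1}, and the complex scheme under those of Theorem \ref{T2}. The following bounds are proved in Section \ref{SecApriori}.

\begin{proposition}\label{Papriori}
The function $\rb_h$ exists on $[0,T]$, and $\|\rb_h-\rb\|_*\le Ch^{p+1}$ there. There is a stopping time $\tau\in[0,T]\cup\{\infty\}$ such that, before $\tau\wedge T$, the process $\|\rho_h\|_*$ is bounded and $a^2=\rho_h$. Moreover,
\begin{equation}\label{subG}
\E\exp\Big(c\sup_{t\le T}\|\eta\|_*^2\Big)+\E\exp\Big(c\sup_{t\le\tau\wedge T}\|\eta_h\|_*^2\Big)\le C,
\end{equation}
and $\pp:=\Pm(\tau\le T)^{1/2}$ satisfies
\[
\pp^2\le Ce^{-ch^{-1/2}}\quad\text{(complex scheme)},\qquad
\pp^2\le Ce^{-ch^{-1/2}}+Ch^{-d-2}e^{-cNh^d}\quad\text{(real scheme)}.
\]
For the real scheme, $\rb_h$, and $\rho_h$ before $\tau$, take values in a fixed compact interval $I\subset(0,\infty)$.
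\end{proposition}

In particular $\pp=O(h^A)$ for any prescribed $A$, provided that $C_0$ is large in the real case. Define
\[
\chi(\xi)=\E e^{\ii\xi\cdot\zeta},\qquad \chi_h(\xi)=\E\big[1_{\tau>T}\,e^{\ii\xi\cdot\zeta_h}\big].
\]
Both are entire functions by \eqref{subG}.

\begin{proposition}\label{Pkey}
Let $\xi\in\C^K$ with $|\Im\xi|\le1$, let $\lambda=1+|\xi|$, and let $j\in\mathbb N$. Put $\mathcal W=1$ for the real scheme and $\mathcal W=e^{C_1\lambda^2}$ for the complex scheme. For non-degenerate observables,
\begin{align}
|\chi(\xi)-\chi_h(\xi)|&\le C\lambda^C\big(h^{p+1}e^{-c\lambda^2}+\mathcal W(h^j+\pp)\big),\label{low}\\
|\chi(\xi)|&\le C\lambda\big(e^{-c\lambda^2}+N^{-j}\big),\label{highP}\\
|\chi_h(\xi)|&\le C\lambda\big(e^{-c\lambda^2}+h^j+\pp\big)\qquad\text{(real scheme)}.\label{highS}
\end{align}
For arbitrary observables, \eqref{low} holds with $c=0$. The constants $c$ and $C_1$ do not depend on $j$.
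\end{proposition}

It is essential that the power of $\lambda$ in \eqref{highP} and \eqref{highS} does not grow with $j$.

\subsection{Backward evolution and damping}
Set $\Gamma(f,f')=2\sigma\nabla f\cdot\nabla f'$ and
\[
\mathcal A_tf=\sigma\Delta f+u[\rb_t]\cdot\nabla f+\int_Eb(x,\cdot)\cdot\nabla f(x)\,\rb_t(dx),\qquad Q(f)=\la\eta,u[\eta]\cdot\nabla f\ra.
\]
It\^o's formula gives
\begin{equation}\label{fluct}
d\la\eta,f\ra=\big[\la\eta,\mathcal A_tf\ra+\ep Q(f)\big]dt+dM(f),\qquad
d[M(f),M(f')]=\la\rb+\ep\eta,\Gamma(f,f')\ra\,dt.
\end{equation}
Before $\tau$, the field $\eta_h$ satisfies \eqref{fluct} with $\Delta_h,\nabla_h,\rb_h$ in place of $\Delta,\nabla,\rb$, because $a^2=\rho_h$. We call the corresponding operator $\mathcal A_t^h$. In the complex case the bracket is bilinear.

Expand $b(x,y)=\sum_lb_l(x)e_l(y)$ in a Fourier series in $y$. Then
\begin{equation}\label{split}
Q(f)=\sum_l\la\eta,b_l\cdot\nabla f\ra\la\eta,e_l\ra,\qquad \sum_l\|b_l\|_s\|e_l\|_s<\infty\quad\text{for all }s.
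\end{equation}

The drift $u[\rb_t]$ is bounded in every $C^s$. The last term of $\mathcal A_tf$ is bounded in every $H^s$ by $C_s\|\nabla f\|_\infty$. By the energy estimate, the backward flow $\partial_rf^r+\mathcal A_rf^r=0$ is therefore bounded on $H^s$ for each $s\ge s_0$. Let $\varphi_k^r$ be this flow with terminal value $\varphi_k$ at time $T_k$. Writing $\xi=(\xi_k)_{k\le m}$, define
\[
\phi_t=\sum_{k:\,T_k>t}\xi_k\cdot\varphi_k^t,\qquad
Y_t=\sum_k\la\eta(t\wedge T_k),\xi_k\cdot\varphi_k^{t\wedge T_k}\ra,\qquad
w_t=\la\rb_t,\sigma|\nabla\Re\phi_t|^2\ra.
\]
Then $Y$ is continuous, $Y_T=\xi\cdot\zeta$, and $dY=\ep Q(\phi)\,dt+dM(\phi)$. Also $\|\phi_t\|_s\le C_s\lambda$ and $\|\Im\phi_t\|_s\le C_s$. We define $Y^h$ from $\eta_h$ with the same functions $\varphi_k^r$.

\begin{lemma}\label{Ldamp}
For non-degenerate observables and $t\ge T_1/2$ we have $\rb_t\ge c$ and $\|\nabla\phi_t\|_0^2\le C(1+w_t)$. Moreover, $\int_{T_1/2}^Tw_t\,dt\ge c|\Re\xi|^2$.
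\end{lemma}

\begin{proof}
The fundamental solution of $\partial_t\rho=\sigma\Delta\rho-\operatorname{div}(u\rho)$ on $\R^d\times[0,T]$ is at least $ct^{-d/2}e^{-C|x-y|^2/t}$, with constants depending only on $d,\sigma,T$ and $\|u\|_\infty$ \cite{Aronson}. This gives $\rb_t\ge c$, and the second claim follows.

For the last claim we may take $\xi$ real. Choose $k$ with $|\xi_k|\ge|\xi|/\sqrt m$. The jump of $\nabla\phi$ at $T_k$ has $L^2$ norm at least $c|\xi|$. So one of the one-sided limits has norm at least $c|\xi|/2$, and it is the left one if $k=m$. Between observation times, $\|\partial_t\nabla\phi\|_0\le C|\xi|$. Hence $w_t\ge c|\xi|^2$ on an interval of length $c$ next to $T_k$.
\end{proof}

\subsection{The generalised moments}
For smooth complex $f=(f_1,\dots,f_n)$, $n\ge0$, set
\[
\mathcal M_n(t;f)=\E\Big[e^{\ii Y_t}\prod_{i\le n}\la\eta(t),f_i\ra\Big],\qquad
\mathcal M_n^h(t;f)=\E\Big[1_{t<\tau}\,e^{\ii Y^h_t}\prod_{i\le n}\la\eta_h(t),f_i\ra\Big].
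\]
Let $x_n^s(t)$, $y_n^s(t)$ and $z_n^s(t)$ be the suprema of $|\mathcal M_n|$, $|\mathcal M_n^h|$ and $|\mathcal M_n-\mathcal M_n^h|$ over $\|f_i\|_s\le1$. They are non-increasing in $s$.

For real fields, $|\Im Y|\le C\sup_t\|\eta\|_*$. For the complex scheme, $|Y^h|\le C\lambda\sup_t\|\eta_h\|_*$. By \eqref{subG}, the $L^4$ norms of $\sup_t|e^{\ii Y}|$ and $\sup_{t\le\tau}|e^{\ii Y^h}|$ are at most $C$ and $C\mathcal W$, for a suitable $C_1$. Therefore, for $s\ge s_0$,
\begin{equation}\label{crude}
x_n^s\le C_n,\qquad y_n^s+z_n^s\le C_n\mathcal W.
\end{equation}
The initial data are real, so A2 and the mean value theorem give
\begin{equation}\label{init}
y_n^s(0)\le C_n,\qquad z_n^s(0)\le C_n(\lambda h^{p+1}+\pp).
\end{equation}

Fix $t_0\in[0,T]$ and $j\in\mathbb N$, and put
\[
\ell=p+3,\qquad s^*=s_0+2j\ell,\qquad g_t=1+\|\nabla\phi_t\|_{s^*},\qquad v_t=\int_{t_0}^tw_r\,dr.
\]
For $\delta>0$ define
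\[
\mathcal J^s_{n,\delta}[x](t)=\int_{t_0}^te^{-(v_t-v_r)}g_r^2\Big(\sum_{n'<n}x_{n'}^s(r)+\delta\sum_{n'\le n+2}x_{n'}^{s-\ell}(r)\Big)dr.
\]

\begin{lemma}\label{Lhier}
For $s_0+\ell\le s\le s^*$ and $t\ge t_0$, with $\delta=h^{1/2}$ and constants depending on $n$ and $j$,
\begin{align*}
x_n^s(t)&\le C\big(e^{-v_t}x_n^s(t_0)+\mathcal J^s_{n,\ep}[x](t)\big),\\
y_n^s(t)&\le C\big(e^{-v_t}y_n^s(t_0)+\mathcal J^s_{n,\delta}[y](t)+\mathcal W\pp\big),\\
z_n^s(t)&\le C\Big(e^{-v_t}z_n^s(t_0)+\mathcal J^s_{n,\delta}[z](t)+\mathcal W\pp
+h^{p+1}\int_{t_0}^te^{-(v_t-v_r)}g_r^2\sum_{n'\le n+2}y_{n'}^{s-\ell}(r)\,dr\Big).
\end{align*}
\end{lemma}

\begin{proof}
\textbf{Step 1: The particle system.} Evolve the $f_i$ backwards from time $t$, so that $\|f_i^r\|_s\le C$. Let $\Pi=\prod_i\la\eta,f_i^r\ra$. Let $\Pi_i$ and $\Pi_{ii'}$ be this product with the indicated factors omitted. By \eqref{fluct}, the drift of $e^{\ii Y}\Pi$ is $e^{\ii Y}$ times
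\begin{multline}\label{drift}
\Pi\Big(\ii\ep Q(\phi)-\tfrac12\la\rb+\ep\eta,\Gamma(\phi,\phi)\ra\Big)
+\sum_i\Pi_i\Big(\ep Q(f_i^r)+\ii\la\rb+\ep\eta,\Gamma(\phi,f_i^r)\ra\Big)\\
+\sum_{i<i'}\Pi_{ii'}\la\rb+\ep\eta,\Gamma(f_i^r,f_{i'}^r)\ra.
\end{multline}
The only term of degree $n$ without a factor $\ep$ is $-q_r\Pi$, where $q_r=\frac12\la\rb,\Gamma(\phi,\phi)\ra$. We have $\Re q_r\ge w_r-C$. The other terms without $\ep$ have degree less than $n$ and coefficients $O(g_r)$.

By \eqref{split} and the algebra property of $H^{s-1}$, the terms with $\ep$ form an absolutely summable combination of products of degree at most $n+2$. Their test functions are bounded in $H^{s-1}$, and their coefficients have total size $O(\ep g_r^2)$. Multiply by the integrating factor $\exp(-\int_r^tq)$, integrate over $[t_0,t]$ and take expectations. This gives the first inequality.

\textbf{Step 2: The scheme.} By A1 and the bound on $\rb_h-\rb$,
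\[
\|(\mathcal A_r^h-\mathcal A_r)f\|_{s-\ell}+\|(\nabla_h-\nabla)f\|_{s-\ell}\le Ch^{p+1}\|\nabla f\|_{s-1}.
\]
Hence, before $\tau$, the drift of $e^{\ii Y^h}\Pi$ is $e^{\ii Y^h}$ times the sum of \eqref{drift}, evaluated at $\eta_h$, and a consistency error. This error comes from three sources:
\begin{itemize}
\item the terms $\ii\Pi\la\eta_h,(\mathcal A^h-\mathcal A)\phi\ra$ and $\Pi_i\la\eta_h,(\mathcal A^h-\mathcal A)f_i^r\ra$;
\item the replacement of $\nabla_h$ by $\nabla$ in $Q$ and $\Gamma$;
\item the replacement of $\rb_h$ by $\rb$.
\end{itemize}
It is again a deterministic combination of products of degree at most $n+2$. Its test functions are bounded in $H^{s-\ell}$, and its coefficients have total size $O(h^{p+1}g_r^2)$.

Apply It\^o's formula with the same integrating factor on $[t_0,t\wedge\tau]$, on the event $\tau>t_0$. By H\"older's inequality, the boundary term on $\{t_0<\tau\le t\}$ is at most $C\mathcal W\pp$. Since $\ep\le\delta$ and $h^{p+1}\le\delta$, the second inequality follows. Subtracting the two resulting identities for $\mathcal M_n$ and $\mathcal M_n^h$ gives the third.
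\end{proof}

\subsection{Closing the hierarchy}

\begin{lemma}\label{Liter}
Let $\kappa,\alpha,\mathcal V\ge1$ and $\iota,e\ge0$. Assume $g^2\le\kappa(1+w)$ on $[t_0,T]$, and put
\[
\Theta(t)=\iota e^{-v_t/2}+\mathcal V(\delta^j+e).
\]
Suppose that $0\le x_n^s\le C_n\mathcal V$ for $s\in\{s_1,s_1+\ell,\dots,s_1+j\ell\}$, and that $x_n^s\le C_n(\alpha\Theta+\mathcal J^s_{n,\delta}[x])$ for those $s$ that exceed $s_1$. Then $x_n^{s_1+j\ell}\le C\kappa^{j(n+j)}\alpha\,\Theta$.
\end{lemma}

\begin{proof}
We have $e^{-(v_t-v_r)/2}\Theta(r)\le\Theta(t)$ for $r\le t$. Therefore
\begin{equation}\label{absorb}
\int_{t_0}^te^{-(v_t-v_r)}g_r^2\Theta(r)\,dr\le\kappa\Theta(t)\int_{t_0}^te^{-(v_t-v_r)/2}(1+w_r)\,dr\le(T+2)\kappa\Theta(t).
\end{equation}
Let $X_n^s=\max_{n'\le n}\sup_tx_{n'}^s/\Theta$ and $X^s_{-1}=0$. Then
\[
X_n^s\le C\alpha+C\kappa\big(X_{n-1}^s+\delta X_{n+2}^{s-\ell}\big).
\]
Induction on $n$ gives $X_n^s\le C\kappa^{n+1}(\alpha+\delta X_{n+2}^{s-\ell})$. Apply this $j$ times and use $X^{s_1}_{n+2j}\le C\delta^{-j}$.
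\end{proof}

\begin{proof}[Proof of Proposition \ref{Pkey}]
Note that $|\chi|=x_0^s(T)$, $|\chi_h|=y_0^s(T)$ and $|\chi-\chi_h|=z_0^s(T)$ for every $s$.

For \eqref{low}, take $t_0=0$, $\kappa=C\lambda^2$, $\mathcal V=\mathcal W$, $e=\pp$ and $\delta=h^{1/2}$. By \eqref{crude} and \eqref{init}, Lemma \ref{Liter} applies to $y$ with $s_1=s_0$ and $\iota=\alpha=1$. It gives
\[
y_n^s(t)\le C\lambda^C\big(e^{-v_t/2}+\mathcal W(\delta^j+\pp)\big)\qquad\text{for }s\ge s_0+j\ell.
\]
Insert this in the last term of the inequality for $z$ and use \eqref{absorb}. Lemma \ref{Liter} then applies to $z$ with $s_1=s_0+j\ell$, $\iota=h^{p+1}$ and $\alpha=C\lambda^C$. Replacing $j$ by $2j$ and using Lemma \ref{Ldamp} proves \eqref{low}. Without non-degeneracy we only use $v_T\ge0$.

For \eqref{highP} and \eqref{highS}, take $t_0=T_1/2$ and $\gamma=1/(2j^2)$. Interpolation and Lemma \ref{Ldamp} give
\[
\|\nabla\phi_t\|_{s^*}\le\|\nabla\phi_t\|_0^{1-\gamma}\|\nabla\phi_t\|_{s^*/\gamma}^{\gamma}\le C\lambda^\gamma(1+w_t)^{1/2}.
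\]
So we may take $\kappa=C\lambda^{2\gamma}$, for which $\kappa^{j^2}\le C\lambda$. Apply Lemma \ref{Liter} with $n=0$, $s_1=s_0$ and $\iota=\alpha=\mathcal V=1$. For $x$ take $(\delta,e)=(\ep,0)$, and for $y$ take $(\delta,e)=(h^{1/2},\pp)$. Replace $j$ by $2j$ and use Lemma \ref{Ldamp} once more.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{SecProofs}

We use two facts repeatedly. First, $\|f\|_{L^1(\R^K)}\le C\|\hat f\|_{H^K(\R^K)}$. Second, by Cauchy's estimates, the bounds of Proposition \ref{Pkey} also hold for the $\xi$-derivatives of any fixed order at real $\xi$, after adjusting constants. Let $\nu=\Law(\zeta)$. For the real scheme let $\nu_h=\Pm(\zeta_h\in\cdot\,,\,\tau>T)$.

\begin{lemma}\label{Lhigh}
For non-degenerate observables and large $B$, we have $\|\nu-\nu*\kk_R\|_{\TV}\le Ch^{p+1}$. The same holds for $\nu_h$ if $C_0$ is large.
\end{lemma}

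\begin{proof}
\textbf{Step 1: The particle system.} We apply Lemma \ref{Lsmooth} to the vector $S$ of positions, lifted to Euclidean space, with $F_k(S)=\ep^{-1}\la\mu-\rb(T_k),\varphi_k\ra$. The noise is additive and the drift is Lipschitz uniformly in $N$. It\^o's formula gives (S1) and (S2) with $\Lambda=N^{A}$, for a fixed $A\ge p+1$, and with
\[
\Sigma\Sigma^\top=\la\mu(t_k),\Gamma(\varphi_k,\varphi_k)\ra\in\R^{K_k\times K_k}.
\]
By Lemma \ref{Ldamp}, $\la\rb(T_k),\Gamma(\varphi_k,\varphi_k)\ra\ge c\,\mathrm{Id}$. Let $\gamma_k$ be a Lipschitz function of the smallest eigenvalue of $\la\mu,\Gamma(\varphi_k,\varphi_k)\ra$, equal to $0$ below $c/4$ and to $1$ above $c/2$. Then (S3) follows from \eqref{subG}.

We obtain a kernel $\kk$ with $\|\nu-\nu*\kk\|_{\TV}\le CN^{-A}\le Ch^{p+1}$. The multiplier $\hat\kk-\hat\kk_R$ has bounded derivatives and is supported in $R\le|\xi|\le CN^{A'}$, for a fixed $A'$. So \eqref{highP} gives
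\[
\|\nu*\kk-\nu*\kk_R\|_{L^1}\le Ce^{-cR^2/2}+CN^{A'(1+K/2)-j}.
\]
This is $O(h^{p+1})$ when $B$ and $j$ are large, since $N\ge1/h$.

\textbf{Step 2: The real scheme.} Let $\tilde\rho$ be the pointwise projection of $\rb_h+\ep S$ onto the interval $I$. On real grid functions with zero mass on each copy, consider
\[
dS=\big[\sigma\Delta_hS+\ep^{-1}\nabla_h^*(u[\tilde\rho]\tilde\rho-u[\rb_h]\rb_h)\big]dt+\nabla_h^*\big(\sqrt{2\sigma\tilde\rho}\,h^{-d/2}dW\big),\qquad S_0=\eta_h(0).
\]
The coefficients are globally Lipschitz, so $S=\eta_h$ before $\tau$ by pathwise uniqueness.

Let $D$ be the difference of two solutions, and let $\mathcal H=\la D,(-\Delta_h)^{-1}D\ra$. The maps $\tilde\rho\mapsto u[\tilde\rho]\tilde\rho$ and $\tilde\rho\mapsto\sqrt{\tilde\rho}$ are $C$-Lipschitz in $|\cdot|_2$. As $|\hat\beta|^2\le C\omega$, the drift of $\mathcal H$ is at most
\[
-c|D|_2^2+C|D|_2\mathcal H^{1/2}+C(Nh^d)^{-1}|D|_2^2\le C\mathcal H.
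\]
We also have $ch^2|D|_2^2\le\mathcal H\le C|D|_2^2$. So (S1) holds with a constant polynomial in $1/h$, for $F_k(S)=\la S,\varphi_k\ra$.

The same computation, with It\^o correction $O(h^{-d})$, gives $\E|S_t|_2^2\le h^{-C}$. Here we use $|S_0|_2\le Ch^{-s_0}\|\eta_h(0)\|_*$. The drift is bounded by $Ch^{-2}|S|_2$. The noise coefficient is bounded and Lipschitz in $(t,S)$, with constants $h^{-C}$ independent of $N$. This gives (S2), with
\[
\Sigma\Sigma^\top=2\la\tilde\rho,\sigma\nabla_h\varphi_k\nabla_h\varphi_k^\top\ra\ge c\,\mathrm{Id}.
\]
Thus (S3) holds with $\gamma_k=1$.

Lemma \ref{Lsmooth} applies with $\Lambda=h^{-A}$, for a fixed $A\ge p+1$. The law of $(F_k(S_{T_k}))_k$ is within $\pp^2$ of $\nu_h$. We conclude as in Step 1, using \eqref{highS} and choosing $j$ and $C_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We have $\|\Law(\zeta_h)-\nu_h\|_{\TV}\le\pp^2$. Take $j=p+2$ in \eqref{low}, and $C_0$ so large that $\pp\le Ch^{p+2}$. Then
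\[
\|(\nu-\nu_h)*\kk_R\|_{L^1}\le C\|\vartheta(\cdot/R)(\chi-\chi_h)\|_{H^K}\le Ch^{p+1}+CR^Ch^{p+2}\le Ch^{p+1}.
\]
Together with Lemma \ref{Lhigh} this proves (i).

For (ii), \eqref{low} gives $|\chi-\chi_h|\le C\lambda^Ch^{p+1}$. Hence $\|(1-\Delta)^{-n}(\nu-\nu_h)\|_{L^1}\le Ch^{p+1}$ for a sufficiently large integer $n$. Pairing with $(1-\Delta)^n\psi$ bounds $d_{-2n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\tilde\chi_h(\xi)=\E[1_{\Omega_h}e^{\ii\xi\cdot\zeta_h}]$ and $|\xi|\le3R$. On $\Omega_h$ we have $|\xi||\zeta_h|\le3B^3|\log h|$. On $\{|\zeta_h|>BR\}$ we have $|\xi||\zeta_h|\le3|\zeta_h|^2/B$. By \eqref{subG}, for large $B$,
\[
|\tilde\chi_h(\xi)-\chi_h(\xi)|\le h^{-3B^3}\pp^2+Ch^{cB^4}\le Ch^{p+2}.
\]
In this range, $\mathcal W\le h^{-16C_1B^2}$. Since $C_1$ is independent of $j$, we may choose $j\ge16C_1B^2+p+2$ in \eqref{low}. As $\pp$ is smaller than any power of $h$, we obtain
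\[
|\chi(\xi)-\tilde\chi_h(\xi)|\le C\lambda^C\big(h^{p+1}e^{-c\lambda^2}+h^{p+2}\big)\qquad(|\xi|\le3R,\ |\Im\xi|\le1),
\]
with $c=0$ for arbitrary observables. Cauchy's estimates at $\xi=0$ give (ii).

The function $z\mapsto\E[1_{\Omega_h}\kk_R(z-\zeta_h)]$ has Fourier transform $\vartheta(\cdot/R)\tilde\chi_h$. As in the previous proof, it is within $Ch^{p+1}$ of $\nu*\kk_R$ in $L^1$. Take real parts and apply Lemma \ref{Lhigh} to $\nu$. This proves (i).
\end{proof}

\section{A priori estimates and the stopping time}\label{SecApriori}

\begin{proof}[Proof of Proposition \ref{Papriori}]
\textbf{Step 1: The mean-field limits.} The difference $e=\rb_h-\rb$ solves
\[
\partial_te=\sigma\Delta_he+\nabla_h^*\big(u[\rb_h]e+u[e]\rb\big)+\sigma(\Delta_h-\Delta)\rb+(\nabla_h^*-\nabla^*)(u[\rb]\rb).
\]
The last two terms are $O(h^{p+1})$ in $\|\cdot\|_*$, because $\rb$ is a finite measure and $s_0>d/2+p+3$. By \eqref{prod} and \eqref{diss},
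\[
\tfrac d{dt}\|e\|_*^2\le C(1+\|e\|_*^2)\|e\|_*^2+Ch^{2p+2}.
\]
Gronwall's lemma and a continuity argument prove the first claim.

\textbf{Step 2: The $L^1$ norm.} In Steps 2 and 3 we only use $|a|^2\le|\rho_h|$ and $Nh^d\ge1$. Let $Z_t=\int_0^tG_{t-r}\,d\mathcal N_r$, which has zero mass on each copy. Put $\mathcal D=(-\Delta_h)^{-1}$ and
\[
\mathcal E_t=\la\overline{Z_t},\mathcal DZ_t\ra+2\int_0^t|\sqrt\sigma Z_r|_2^2\,dr,\qquad
\tau_0=\inf\{t\le T:\ \ep\|\eta_h\|_*\ge1\text{ or }\mathcal E_t\ge L\}.
\]
Here $L\geq1$ will be chosen below, and $\inf\emptyset=\infty$. Before $\tau_0$, the quantities $\|\rho_h\|_*$ and $|u[\rho_h]|_\infty$ are bounded independently of $L$. Duhamel's formula and \eqref{kernel} give
\[
|\rho_h(t)|_1\le C+C\int_0^t(t-r)^{-1/2}|\rho_h(r)|_1\,dr+C|Z_t|_2.
\]
Multiply by $e^{-\gamma t}$ with $\gamma$ large, and use Young's convolution inequality in $L^2(dt)$. This yields
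\begin{equation}\label{L1}
\int_0^{\tau_0\wedge T}|\rho_h|_1^2\,dt\le CL.
\end{equation}

We have $\la\partial_h^*\delta_x,\mathcal D\partial_h^*\delta_x\ra\le Ch^{-d}$ for each component $\partial_h$ of $\nabla_h$. It\^o's formula therefore gives
\[
\mathcal E_t\le\frac C{Nh^d}\int_0^t|\rho_h|_1\,dr+M_t,\qquad d[M]\le C\ep^2|\rho_h|_1\,|\nabla_h\mathcal DZ|_\infty^2\,dt.
\]
Summing over the nonzero discrete frequencies, which satisfy $|k|\le C/h$, we find
\[
|\nabla_h\mathcal DZ|_\infty^2\le C\Big(\sum_k|k|^{-1}\Big)\Big(\sum_k|k|^{-1}|\hat Z(k)|^2\Big)\le Ch^{1/2-d}\,\mathcal E^{1/2}|Z|_2.
\]
By \eqref{L1}, up to time $\tau_0\wedge T$ we thus have $\mathcal E\le CL^{1/2}+M$ and $[M]\le CL^{3/2}h^{1/2}$. Fix $L$ so that $CL^{1/2}\le L/2$. By the exponential martingale inequality, $\mathcal E$ reaches $L$ by that time with probability at most $e^{-ch^{-1/2}}$.

\textbf{Step 3: Gaussian tails.} We have
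\[
d\eta_h=\big[\sigma\Delta_h\eta_h+\nabla_h^*(u[\rho_h]\eta_h+u[\eta_h]\rb_h)\big]dt+\ep^{-1}d\mathcal N,
\]
and $\|\nabla_h^*\delta_x\|_*\le C$. Let $\Phi=\|\eta_h\|_*^2$ and $\alpha_t=C(1+|\rho_h|_1)$. By \eqref{prod} and \eqref{diss}, before $\tau_0$,
\[
d\Phi\le\alpha_t(1+\Phi)\,dt+dM',\qquad d[M']\le\alpha_t\Phi\,dt.
\]
Put $c_t=\min(1,M_0^{-1})\exp(-2\int_0^t\alpha)$. Then $\exp(c_t(1+\Phi))$, stopped at $\tau_0$, is a nonnegative local supermartingale. Its initial value has bounded expectation by A2, and $c_t\ge c$ by \eqref{L1}. The maximal inequality gives
\[
\Pm\Big(\sup_{t\le\tau_0\wedge T}\Phi\ge r\Big)\le Ce^{-cr}.
\]
This proves \eqref{subG} for $\eta_h$, for any $\tau\le\tau_0$. The same computation applies to $\eta$ with constant $\alpha$ and without stopping, since $\mu$ has fixed mass.

Taking $r=N\ge1/h$ and using Step 2, we get $\Pm(\tau_0\le T)\le Ce^{-ch^{-1/2}}$. For the complex scheme we set $\tau=\tau_0$, and the proof is complete in that case.

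\textbf{Step 4: Positivity of the real scheme.} By A3 and the maximum principle, $\rb$ is bounded in $C^3$ on $[0,T]$, and $0<\rho_-\le\rb\le\rho_+$. Let $e=\rho_h-\rb$ on the grid, and set
\[
\tau=\tau_0\wedge\inf\{t\le T:\ |e|_\infty\ge\rho_-/2\},\qquad I=[\rho_-/2,\ \rho_++\rho_-/2].
\]
Then $\rho_h\in I$ and $a^2=\rho_h$ before $\tau$. On the grid,
\[
de=\big[\sigma\Delta_he+\nabla_h^*\big(u[\rho_h]e+(u[\rho_h]-u[\rb])\rb\big)+O(h)\big]dt+d\mathcal N.
\]
Duhamel's formula, \eqref{kernel} and Step 1 give, with suprema over $t\le\tau\wedge T$,
\begin{equation}\label{Linf}
\sup|e|_\infty\le C\big(h+|\rho_h(0)-\rb_h(0)|_\infty+\ep\sup\|\eta_h\|_*+\sup|Z|_\infty\big).
\end{equation}
The same argument without noise gives $|\rb_h-\rb|_\infty\le Ch$, so $\rb_h\in I$.

To bound $Z$, let $t_i=ih^2$. For $t\in[t_{i-1},t_i]$ with $t\le\tau$, write
\[
Z_t=G_{t-t_i}\int_0^{t\wedge\tau}G_{t_i-r}\,d\mathcal N_r.
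\]
The operator $G_{t-t_i}$ is bounded in $|\cdot|_\infty$, since $\Delta_h$ has norm $O(h^{-2})$. At each grid point the integral is a martingale in $t$, whose bracket is at most $C/(Nh^d)$ by \eqref{kernel}. A union bound gives
\[
\Pm(\sup|Z|_\infty>r)\le Ch^{-d-2}e^{-cr^2Nh^d}.
\]
If $\tau<\tau_0$, one of the last three terms in \eqref{Linf} exceeds a fixed constant. The stated bound on $\pp$ now follows from A3 and Step 3.
\end{proof}

\section{Lower bounds: proof of Theorem \ref{T3}}\label{SecLower}

Without interaction the real scheme does not explode. For any real amplitude, It\^o's isometry gives
\begin{equation}\label{iso}
\E|\la\eta_h(t),f\ra|^2=\E|\la\eta_h(0),G_tf\ra|^2+2\int_0^t\E\la a^2,|\nabla_hG_{t-r}f|^2\ra\,dr.
\end{equation}
For the real scheme take $f=e^{\ii x_1}$. Then $|\nabla_hG_rf|^2=e^{-2r}+O(h^{p+1})$ is constant in space, and $\la a^2,1\ra=1+|\rho_h^-|_1$. Comparison with the particle version of \eqref{iso} yields
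\[
\E|\zeta_h|^2-\E|\zeta|^2\ge c\int_0^1\E|\rho_h^-|_1\,dt-Ch^{p+1}.
\]

Let $q>2$, and let $y$ be the supremum over $t\le1$ of the $L^q(\Pm)$ norm of $|\rho_h(t)|_1$. It is finite, as the coefficients grow at most linearly. Since $\rho_h=G_t\rho_h(0)+Z$, the Burkholder--Davis--Gundy inequality in the discrete $L^2$ space and \eqref{kernel} give $y\le C+C_q\sqrt y$. So $y\le C_q$, and hence $\E|\zeta_h|^q\le C_q$. By H\"older's inequality,
\begin{equation}\label{lowerTV}
C_q\|\Law(\zeta_h)-\Law(\zeta)\|_{\TV}^{1-2/q}\ge c\int_0^1\E|\rho_h^-|_1\,dt-Ch^{p+1}.
\end{equation}

\begin{proof}[Proof of (a)]
Put $n=Nh^d$ and $\varrho=(2\pi)^{-d}$, so that $\rb_h\equiv\varrho$. By \eqref{lowerTV} with $q=4$, it suffices to show that $\E\rho_h^-(t,x)\ge e^{-Cn}$ for large $n$, for all $x$ and all $t\in[\frac12,1]$.

Let $\partial_h$ be the first component of $\nabla_h$, with stencil $\beta^1_z$. The coefficients sum to zero, so there is $z\ne0$ with $\beta^1_z\ne0$ and $\beta^1_0\beta^1_z\le0$. Put $x'=x-hz$ and $\Upsilon=-(h/\beta^1_z)\partial_h^*1_{x'}$. Then $\Upsilon$ is bounded, $\Upsilon(x)=-1$ and $\Upsilon(x')\ge0$. Fix $\kappa>0$ so small that $|G_r\Upsilon-\Upsilon|_\infty\le1/12$ for $r\le\kappa h^2$.

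By Girsanov's theorem, shift the first component of $W(x')$ during $[t-\kappa h^2,t]$ so that the equation gains the drift
\[
\frac{3\varrho}{\kappa h^2}\,\psi_r\Upsilon,\qquad \psi_r=\min\big\{1,(2\rho_h^+(r,x')/\varrho)^{1/2}\big\}.
\]
The required shift is bounded by $C\sqrt n/h$. So the new measure $\mathbb Q$ satisfies $\E(d\mathbb Q/d\Pm)^4\le e^{Cn}$.

Write $\rho_h=\varrho+D+Z'$, where $D$ is the Duhamel integral of the added drift. Then $D$ is bounded and $D(r,x')\ge-\varrho/4$. Also, $D(t,x)$ is at most $-\frac{11}4\varrho$ times the time average of $\psi$.

The remainder $Z'$ is centred under $\mathbb Q$. By A3 and \eqref{kernel}, with suprema over space and $[0,t]$,
\[
\sup\E_{\mathbb Q}|Z'|^2\le\frac Cn\big(1+\sup\E_{\mathbb Q}|\rho_h|\big)\le\frac Cn\big(1+\sup(\E_{\mathbb Q}|Z'|^2)^{1/2}\big).
\]
Thus $\sup\E_{\mathbb Q}|Z'|^2\le C/n$. The same argument under $\Pm$ gives $\E\rho_h(t,x)^2\le C$.

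Now $\psi_r=1$ unless $Z'(r,x')<-\varrho/4$, which has $\mathbb Q$-probability at most $C/n$. Therefore $\E_{\mathbb Q}\rho_h(t,x)\le-\varrho$ for large $n$. By H\"older's inequality,
\[
\varrho\le\E_{\mathbb Q}\rho_h^-(t,x)\le\big(\E\rho_h^-(t,x)\big)^{1/2}\big(\E\rho_h(t,x)^2\big)^{1/4}e^{Cn},
\]
which gives the claim.
\end{proof}

\begin{proof}[Proof of (b)]
For $p\ge2$, A1 implies $\sum c_zz_1^2=2$ and $\sum c_zz_1^4=0$. So $c_z<0$ for some $z\ne0$. At this point of the stencil,
\[
h^d\rb_h(t,hz)=c_zt/h^2+O(t^2/h^4).
\]
Hence $|\rb_h^-|_1\ge c$ during a time interval of length $ch^2$. Since $\E\rho_h=\rb_h$, Jensen's inequality gives $\E\rho_h^-\ge\rb_h^-$. Apply \eqref{lowerTV} with $q$ large.
\end{proof}

\begin{proof}[Proof of (c)]
Call the three functions $f_0,f_1,f_2$, in the order listed. Let $t=\kappa h^2$ with $\kappa$ small, and let $r\le t$. Put $d_x=|e^{\ii x_1}-1|$. By A1, for small $h$,
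\[
|\nabla_hG_rf_0|\ge\tfrac12,\qquad |\nabla_hG_rf_1|\le d_x+Ch^{p+1},\qquad |\nabla_hG_rf_2|\ge3d_x^2-C\kappa h^2.
\]
On the grid either $d_x=0$ or $d_x\ge h/2$. In both cases,
\[
h|\nabla_hG_rf_1|\le2|\nabla_hG_rf_2|+Ch^{p+2}|\nabla_hG_rf_0|.
\]
Here $\eta_h(0)=0$ and $a^2\ge0$. So by \eqref{iso}, the quantities $I_l=\E|\la\eta_h(t),f_l\ra|^2$ satisfy
\[
h^2I_1\le8I_2+Ch^{2p+4}I_0.
\]
The corresponding particle quantities are the variances of $f_l(\sqrt2B_t)$. They are at most $2t$, at least $ct^2$, and at most $Ct^3$, respectively. If all three errors are at most $e$, it follows that
\[
c\kappa^2h^6\le C\kappa^3h^6+Ch^{2p+6}+Ce.
\]
For small $\kappa$ and $h$ this forces $e\ge c'h^6$.
\end{proof}

\appendix

\section{The discrete heat kernel}\label{AppKernel}

We prove \eqref{kernel}. Plancherel's theorem bounds the time integral by $C\sum_k|\hat\beta(hk)|^2/\omega(hk)\le Ch^{-d}$, where $k$ runs over the nonzero discrete frequencies.

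For the $L^1$ bounds, scaling and periodisation reduce the claim to the lattice $\Z^d$ with $h=\sigma=1$. For $t\le1$ the bounds hold because the generator is bounded on $\ell^1$. For $t\ge1$, the inequalities $\omega\ge c|\theta|^2$, $|\nabla\omega|\le C|\theta|$ and $|\hat\beta|\le C|\theta|$ give
\[
|\partial^\alpha e^{-t\omega}|+t^{1/2}|\partial^\alpha(\hat\beta e^{-t\omega})|\le C_\alpha t^{|\alpha|/2}e^{-ct|\theta|^2}\qquad\text{on }[-\pi,\pi]^d.
\]
Integrate by parts $d+1$ times in the Fourier inversion formula. This bounds the kernel, and $t^{1/2}$ times its discrete gradient, by $Ct^{-d/2}(1+|z|/\sqrt t)^{-d-1}$. Summation over $z$ completes the proof.

\section{A smoothing lemma for several observation times}\label{AppSmooth}

Let $S$ solve a stochastic differential equation in a Euclidean space, with Lipschitz coefficients and driving Brownian motion $W$. Write $S^{r,x}$ for the solution started from $x$ at time $r$. Let $0=T_0<T_1<\dots<T_m$, and let $\nu$ be the law of $(F_k(S_{T_k}))_{k\le m}$, where $F_k$ takes values in $\R^{K_k}$.

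\begin{lemma}\label{Lsmooth}
Let $\Lambda$ be large. Suppose that the following hold for all $k$ and all $0<\varsigma<\min_k(T_k-T_{k-1})$, with $t_k=T_k-\varsigma$.
\begin{enumerate}
\item[(S1)] $F_k$ is $\Lambda$-Lipschitz, and $\E|S_t^{r,x}-S_t^{r,y}|\le\Lambda|x-y|$ for $r\le t\le T_m$.
\item[(S2)] $\E|S_{T_k}-S_{t_k}|\le\Lambda\sqrt\varsigma$, and there is an $\mathcal F_{t_k}$-measurable matrix $\Sigma$ with
\[
\E\big|F_k(S_{T_k})-F_k(S_{t_k})-\Sigma(W_{T_k}-W_{t_k})\big|\le\Lambda\varsigma.
\]
\item[(S3)] There is a $\Lambda$-Lipschitz function $\gamma_k$, independent of $\varsigma$ and with values in $[0,1]$, such that $\E\gamma_k(S_{T_k})\ge1-\Lambda^{-1}$ and $\Sigma\Sigma^\top\ge\Lambda^{-1}\mathrm{Id}$ on $\{\gamma_k(S_{t_k})>0\}$.
\end{enumerate}
Then $\|\nu-\nu*\kk\|_{\TV}\le C/\Lambda$, where $\kk=\kk_{R_1}\otimes\dots\otimes\kk_{R_m}$ and $\Lambda\le R_k\le\Lambda^{C(m)}$. Here $\kk_{R_k}$ is the kernel of Section 2 on $\R^{K_k}$.
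\end{lemma}

\begin{proof}
Set $R_{m+1}=1$ and $R_k=(\Lambda^4R_{k+1})^4$. Let $\psi$ be continuous with $|\psi|\le1$. Let $\psi_k$ be $\psi$ convolved with the respective kernels in the variables $z_k,\dots,z_m$, so that $\psi_{m+1}=\psi$. It suffices to show that $|\la\nu,\psi_{k+1}-\psi_k\ra|\le C/\Lambda$ for each $k$.

Define
\[
H(z_1,\dots,z_k;x)=\gamma_k(x)\,\E\,\psi_{k+1}\big(z_1,\dots,z_k,F_{k+1}(S^{T_k,x}_{T_{k+1}}),\dots,F_m(S^{T_k,x}_{T_m})\big).
\]
This function is bounded by $C$ and continuous. By (S1) it is $C\Lambda^2R_{k+1}$-Lipschitz in $x$. Let $H_r=(\kk_{2r}-\kk_r)*H$, with convolution in $z_k$. The Markov property, (S3) and dominated convergence give
\[
\la\nu,\psi_{k+1}-\psi_k\ra=O(\Lambda^{-1})+\sum_{r\in\{R_k,2R_k,4R_k,\dots\}}\E H_r\big(F_1(S_{T_1}),\dots,F_k(S_{T_k});S_{T_k}\big).
\]
The function $H_r$ is $Cr$-Lipschitz in $z_k$, is $C\Lambda^2R_{k+1}$-Lipschitz in $x$, and vanishes where $\gamma_k(x)=0$. The kernel $\kk_{2r}-\kk_r$ has mean zero, so $H_r$ is the $z_k$-divergence of a field bounded by $C/r$.

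Take $\varsigma=r^{-3/2}$. By (S2), replacing the last argument $S_{T_k}$ by $S_{t_k}$ costs $C\Lambda^3R_{k+1}r^{-3/4}$. Replacing $F_k(S_{T_k})$ by $F_k(S_{t_k})+\Sigma(W_{T_k}-W_{t_k})$ costs $C\Lambda r^{-1/2}$. Conditionally on $\mathcal F_{t_k}$, the only remaining randomness is a Gaussian in the $k$-th variable. Its covariance is at least $\varsigma/\Lambda$ on $\{\gamma_k(S_{t_k})>0\}$. One integration by parts bounds the remaining expectation by
\[
Cr^{-1}(\Lambda/\varsigma)^{1/2}=C\Lambda^{1/2}r^{-1/4}.
\]
The sum over $r$ is therefore at most $C\Lambda^3R_{k+1}R_k^{-1/4}=C/\Lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aronson} D.~G. Aronson, Non-negative solutions of linear parabolic equations, \emph{Ann. Scuola Norm. Sup. Pisa} 22 (1968), 607--694.

\bibitem{ACS} K. Arora, F. Cornalba, T. Shardlow, A discontinuous Galerkin approximation of the Dean--Kawasaki equation, arXiv:2609.06681.

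\bibitem{CF} F. Cornalba, J. Fischer, The Dean--Kawasaki equation and the structure of density fluctuations in systems of diffusing particles, \emph{Arch. Ration. Mech. Anal.} 247 (2023); arXiv:2109.06500.

\bibitem{CFIR} F. Cornalba, J. Fischer, J. Ingmanns, C. Raithel, Density fluctuations in weakly interacting particle systems via the Dean--Kawasaki equation, arXiv:2303.00429.

\bibitem{CWZ} F. Cornalba, Z. Wu, J. Zimmer, Discretization of the fluctuating active matter equation and weak error estimates, arXiv:2612.11773.

\bibitem{DDP} A. Damnjanovi\'c, A. Djurdjevac, N. Perkowski, On the role of positivity preservation for high order approximations of the Dean--Kawasaki equation, arXiv:2608.00838.

\bibitem{Dean} D.~S. Dean, Langevin equation for the density of a system of interacting Langevin processes, \emph{J. Phys. A} 29 (1996), L613--L617.

\bibitem{DR} A. Debussche, M. Romito, Existence of densities for the 3D Navier--Stokes equations driven by Gaussian noise, \emph{Probab. Theory Related Fields} 158 (2014), 575--596.

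\bibitem{DJP} A. Djurdjevac, X. Ji, N. Perkowski, Weak error of Dean--Kawasaki equation with smooth mean-field interactions, arXiv:2502.20929.

\bibitem{DKP} A. Djurdjevac, H. Kremp, N. Perkowski, Weak error analysis for a nonlinear SPDE approximation of the Dean--Kawasaki equation, arXiv:2212.11714.

\bibitem{FP} N. Fournier, J. Printems, Absolute continuity for some one-dimensional processes, \emph{Bernoulli} 16 (2010), 343--360.

\bibitem{GC} C.~W. Gardiner, S. Chaturvedi, The Poisson representation. I. A new technique for chemical master equations, \emph{J. Stat. Phys.} 17 (1977), 429--468.

\bibitem{IW} N. Ikeda, S. Watanabe, \emph{Stochastic Differential Equations and Diffusion Processes}, 2nd ed., North-Holland, 1989.

\bibitem{Kawasaki} K. Kawasaki, Stochastic model of slow dynamics in supercooled liquids and dense colloidal suspensions, \emph{Physica A} 208 (1994), 35--64.

\bibitem{KLR} V. Konarovskyi, T. Lehmann, M. von Renesse, On Dean--Kawasaki dynamics with smooth drift potential, \emph{J. Stat. Phys.} 178 (2020), 666--681.

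\bibitem{SSG} D. Schnoerr, G. Sanguinetti, R. Grima, The complex chemical Langevin equation, \emph{J. Chem. Phys.} 141 (2014), 024103.

\end{thebibliography}

\end{document}
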